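\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Det}{\textsc{Det}\xspace}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title{Auctions with Interdependence: Three Agents and Three Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

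\begin{document}

\maketitle

\begin{abstract}
We consider the allocation of one good, or one chore, among $n$ agents with interdependent values and $k$ possible signals each. The task is to compute the deterministic truthful mechanism with the best approximation ratio. Loiseau, Mauras and Xu (2026) solved it in almost linear time for $n=2$ and for $k=2$, proved that it is NP-hard to approximate for $n=4$ and unbounded $k$, and asked about $n=3$.

We determine the complexity of this problem for every fixed $n$ and for every fixed $k$. It is NP-hard to approximate within any constant factor already with three agents, and already with three signals. Unless $\mathrm P=\mathrm{NP}$, neither number can be lowered.

The case of three agents has a second side. It is hard when values are non-decreasing, but we solve it exactly in quasilinear time when each value is strictly increasing in its owner's signal. The algorithm rests on a structural fact: in this domain, every truthful randomized allocation rule has a truthful deterministic rule in its support, although the polytope of truthful rules is not integral.
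\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

\paragraph{Mechanism design with interdependent values.}
A seller who wants to give an item to the agent who values it most must first persuade the agents to reveal what they know. With private values, the second-price auction does this \cite{Vic61}. In the model of Milgrom and Weber \cite{MW82}, agent $i\in[n]$ only knows a signal $s_i\in[k]$, and her value $v_i(s_1,\dots,s_n)$ is a public function of everyone's signals. Good news reported by one agent can then help a competitor, and the efficient allocation may be impossible to implement.

For example, let Alice and Bob compete for a plot of land, each having surveyed the feature that matters most to the other. Take $k=2$, $v_1=s_1+100(s_2-1)$ and $v_2=s_2+100(s_1-1)$. Alice should win at $(1,2)$, and Bob should win at $(2,1)$. Truthfulness requires a winner to keep winning when a change in her own signal raises her value, so both would have to win at $(2,2)$. Every deterministic truthful mechanism therefore loses a factor of more than $50$ somewhere. Now change Alice's value slightly, to $v_1=1+100(s_2-1)$. Her two signals are tied, and a win at $(1,2)$ no longer commits the seller to anything. Selecting Alice when $s_1=1$ and Bob when $s_1=2$ is now both truthful and efficient.

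\paragraph{Computing the best mechanism.}
Loiseau, Mauras and Xu \cite{LMX26} asked how hard it is to find the truthful mechanism with the best approximation ratio, given the table of all values. For randomized mechanisms this is a linear program. They solve the deterministic problem, called \Det, for two agents and for two signals, and they prove that it is NP-hard to approximate with four agents. Their reduction needs the fourth agent to absorb the profiles that its gadgets leave unassigned, and they state the case $n=3$ as an open question \cite[Section~5.2]{LMX26}. The reduction also uses a number of signals that grows with the formula, so it says nothing about any fixed $k\geq3$.

\paragraph{Main contributions.}
\begin{itemize}
\item We strengthen the hardness theorem of \cite{LMX26} in both parameters: \emph{three agents suffice, and so do three signals}. This closes the gap with their algorithms.
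\item We show that \emph{three agents are tractable when values strictly increase with one's own signal}. The hard four-agent instances of \cite{LMX26} lie in this domain. Thus, unless $\mathrm P=\mathrm{NP}$, no choice of gadgets could have removed their fourth agent while staying in it. Ties like Alice's are enough to make the three-agent problem hard.
\end{itemize}

\subsection{Our results}

The input has size $N=nk^nb$, where $b$ bounds the number of bits of a value. In the gap problem $(1,\beta)$-\Det, one must tell instances with optimal deterministic ratio $1$ from instances with optimal deterministic ratio above $\beta$. We call an instance
\begin{itemize}
\item \emph{non-decreasing} (resp.\ \emph{strictly increasing}) if every $v_i$ is so in every signal;
\item \emph{own-increasing} if every $v_i$ is strictly increasing in $s_i$, with arbitrary dependence on the other signals;
\item \emph{tie-free} if $v_i(\cdot,\bs_{-i})$ is injective for all $i$ and $\bs_{-i}$.
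\end{itemize}
All our statements hold for chores as well, by taking costs $c_i=1/v_i$.

\begin{restatable}{theorem}{thmagents}\label{thm:agents}
When $n=3$, the problem $(1,\beta)$-\Det is NP-hard for every $\beta>1$. This holds on non-decreasing instances, and it also holds on tie-free instances.
\end{restatable}

\begin{restatable}{theorem}{thmsignals}\label{thm:signals}
For every fixed $k\geq3$ and every $\beta>1$, the problem $(1,\beta)$-\Det is NP-hard, even on strictly increasing instances.
\end{restatable}

In Theorem~\ref{thm:signals} the input is the full table of $nk^n$ values, so the hardness does not come from a succinct encoding. The two restrictions of Theorem~\ref{thm:agents} cannot be imposed together. An instance which is both non-decreasing and tie-free is own-increasing, and for those we have an algorithm.

\begin{restatable}{theorem}{thmalgo}\label{thm:algo}
When $n=3$, one can solve \Det on own-increasing instances with $O(k^3\log k)$ arithmetic operations and comparisons, hence in time quasilinear in $N$.
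\end{restatable}

Together with the results of \cite{LMX26}, this gives the following classification, shown in Table~\ref{tab:results}.

\begin{corollary*}
Assume $\mathrm P\neq\mathrm{NP}$.
\begin{itemize}
\item For fixed $n$, on general, non-decreasing or tie-free instances, \Det is solvable in polynomial time if and only if $n\leq2$.
\item For fixed $n$, on own-increasing or strictly increasing instances, it is solvable in polynomial time if and only if $n\leq3$.
\item For fixed $k$, on each of these five domains, it is solvable in polynomial time if and only if $k\leq2$.
\end{itemize}
\end{corollary*}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
Fixed parameter & Own-increasing or strictly increasing & General, non-decreasing or tie-free\\
\hline
$n=2$ & quasilinear \cite{LMX26} & quasilinear \cite{LMX26}\\
$n=3$ & \textbf{quasilinear} (Theorem~\ref{thm:algo}) & \textbf{NP-hard} (Theorem~\ref{thm:agents})\\
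$n\geq4$ & NP-hard \cite{LMX26} & NP-hard \cite{LMX26}\\
\hline
$k=2$ & $N^{1+o(1)}$ \cite{LMX26} & $N^{1+o(1)}$ \cite{LMX26}\\
$k\geq3$ & \textbf{NP-hard} (Theorem~\ref{thm:signals}) & \textbf{NP-hard} (Theorem~\ref{thm:signals})\\
\hline
\end{tabular}
\caption{The complexity of \Det when one parameter is fixed. Bold entries are new. Each hardness entry rules out every constant approximation factor.}
\label{tab:results}
\end{table}

\subsection{Related Works}

Roughgarden and Talgam-Cohen \cite{RT16} characterized truthfulness under interdependence by a monotonicity condition. Much of the later work bounds the worst-case ratio over a class of valuations, such as approximately single-crossing valuations \cite{EFFG18} or valuations that are submodular over signals \cite{EFFGK19,AT21,LSZ22}. For the latter class, Feldman \cite{Fel26} recently proved that the tight ratio of universally truthful mechanisms is $3$. These results do not address the computation of the optimum on a given instance.

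The closest work is \cite{LMX26}, and we know of no later progress on the complexity of \Det. We take from it the model, the characterization of truthfulness in the presence of ties and non-monotone values, and the binary search over the ratio. Two ideas in our reductions also come from there: profiles with two acceptable agents transmit implications, and a spare agent can fill the unused profiles.

Conitzer and Sandholm \cite{CS02} showed in other settings that optimal deterministic mechanisms can be hard to compute when randomized ones are easy. Papadimitriou and Pierrakos \cite{PP11} described deterministic auctions by non-crossing axis-parallel segments, and proved that maximizing expected revenue with three correlated bidders is NP-hard. We use the same geometric language. Their seller may keep the item, whereas here every profile needs a winner. This covering requirement is the main obstacle in Theorem~\ref{thm:agents}, and the reason for Theorem~\ref{thm:algo}.

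Finally, the first phase of our algorithm is the classical arc-consistency procedure \cite{Mac77}, and forced winners are also propagated in the mechanisms of \cite{EFFG18}. Our contribution is the proof that, with three agents, this local test is complete.

\subsection{Organization}

Section~\ref{sec:model} fixes the notation and Section~\ref{sec:ideas} explains the ideas informally. We prove Theorem~\ref{thm:algo} in Section~\ref{sec:positive}, and Theorems~\ref{thm:agents} and~\ref{thm:signals} in Section~\ref{sec:negative}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and Preliminaries}\label{sec:model}

An instance lists a positive rational value $v_i(\bs)$ for each agent $i\in[n]$ and each signal profile $\bs\in[k]^n$. We view profiles as points of a grid and write $\be_i$ for the $i$-th unit vector. An \emph{$i$-line} is a set of $k$ profiles which agree outside coordinate $i$.

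\paragraph{Allocation rules.}
A randomized allocation rule $\bx$ gives, at each profile $\bs$, probabilities $x_i(\bs)$ with $\sum_i x_i(\bs)=1$. We describe a deterministic rule by its winner map $w:[k]^n\to[n]$.

\subsection{Truthfulness}

A rule is \emph{truthful} if there are payments under which, whenever the others report their true signals, each agent maximizes her expected quasi-linear utility by reporting hers, and obtains non-negative utility. We only use this notion through the following characterization.

\begin{lemma}[{\cite[Lemma~2.2]{LMX26}}, extending \cite{RT16}]\label{lem:truthful}
A rule $\bx$ is truthful if and only if $x_i(\bs)\leq x_i(\bs')$ for every agent $i$ and all $\bs,\bs'$ on a common $i$-line with $v_i(\bs)<v_i(\bs')$. The same holds for a chore with costs $c_i=1/v_i$.
\end{lemma}

For a deterministic rule, the condition reads
\begin{equation}\label{eq:mono}
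w(\bs)=i\ \text{ and }\ v_i(\bs)<v_i(\bs')\quad\Longrightarrow\quad w(\bs')=i
\qquad\text{for all $\bs,\bs'$ on a common $i$-line.}
\end{equation}
On an own-increasing instance, it is equivalent to
\begin{equation}\label{eq:step}
w(\bs)=i\ \text{ and }\ s_i<k\quad\Longrightarrow\quad w(\bs+\be_i)=i.
\end{equation}

\subsection{Approximation Ratio and Problems}

Let $\rho_i(\bs)=v_i(\bs)/\max_jv_j(\bs)$. The ratio of a deterministic rule, for a good as well as for a chore, is
\[
R(w)=\max_{\bs\in[k]^n}\ 1/\rho_{w(\bs)}(\bs).
\]
We write $R_D^*$ for the minimum of $R(w)$ over truthful $w$. The problem \Det asks for a truthful rule attaining $R_D^*$, and $(1,\beta)$-\Det asks to distinguish $R_D^*=1$ from $R_D^*>\beta$. Note that $R(w)\leq\gamma$ exactly when, at each profile, the winner belongs to the list of \emph{acceptable} agents
\[
A^\gamma(\bs)=\{i\in[n]\mid\rho_i(\bs)\geq1/\gamma\}.
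\]

\subsection{Ray Systems}

The \emph{ray} $(\bs,i)$ is the set $\{\bs+t\be_i\mid 0\leq t\leq k-s_i,\ t\in\mathbb Z\}$, and $i$ is its \emph{direction}. Condition \eqref{eq:step} says that a win of agent $i$ at $\bs$ commits the whole ray $(\bs,i)$ to her. Our reductions go through the following problem, in which only some of the profiles need a winner.

\begin{definition}\label{def:rays}
A \emph{ray system} is a set $S\subseteq[k]^n$ of \emph{sources}, each with a non-empty list $\Lambda(\bs)\subseteq[n]$. Its rays are the $(\bs,i)$ with $\bs\in S$ and $i\in\Lambda(\bs)$. Two rays \emph{cross} if they have different sources, different directions, and a common point. A \emph{solution} chooses a direction $d(\bs)\in\Lambda(\bs)$ at each source, so that no two chosen rays cross.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Ideas of Our Techniques}\label{sec:ideas}

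This section is an informal guide. The proofs in Sections~\ref{sec:positive} and~\ref{sec:negative} do not depend on it.

\subsection{Propagation and Sweeping}

On an own-increasing instance, two deductions are always valid. An agent who cannot win at some profile cannot win with a lower signal of her own, and an agent who must win keeps winning with a higher one. We show that for three agents there is no other obstruction: if these deductions empty no list, then a truthful rule exists.

We build the rule level by level, from $s_3=k$ down to $s_3=1$, preferring agent $3$, then agent $1$, then agent $2$. The danger is that a row given to agent $1$ runs into a column given to agent $2$. However, in our construction every block of columns given to agent $2$ is bordered on the left by a column where she is \emph{forced} to win. The deductions have already removed agent $1$ from everything to the left of that column, so no such row is ever started.

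\subsection{Replacing the Fourth Agent by Ties}

If only the sources need a winner, three dimensions are enough to encode a formula, using the gadget of Figure~\ref{fig:clause}. The difficulty is to assign all the other profiles, and Theorem~\ref{thm:algo} shows that own-increasing values cannot be expected to allow this. By \eqref{eq:mono}, a win of agent $i$ has no consequence at a profile which maximizes $v_i$ on its $i$-line. We put at most two sources on each level, and within a level we let the values jump only because of these sources. Every profile other than a source then maximizes the value of agent $1$ or agent $2$ on her line, and we can give it to that agent for free.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.95,>=stealth,
  up/.style={draw,circle,minimum size=7mm,inner sep=0pt},
  fl/.style={draw,rectangle,minimum size=6mm,inner sep=0pt}]
\small
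\node[up] (a) at (0,4.2) {$\ba$};
\node[up] (b) at (1.2,2.9) {$\bb$};
\node[fl] (b2) at (1.2,1.6) {$\bb'$};
\node[fl] (a2) at (0,0.5) {$\ba'$};
\node[inner sep=1pt] (t) at (1.2,4.2) {$\times$};
\node[up] (p1) at (5,2.9) {$\bp_{\ell_1}$};
\node[up] (p2) at (5,1.6) {$\bp_{\ell_2}$};
\node[up] (p3) at (5,0.5) {$\bp_{\ell_3}$};
\draw[->] (a)--(t); \draw[->] (b)--(t);
\draw[->] (b2)--(b); \draw[->] (a2)--(a);
\draw[->] (b)--(p1); \draw[->] (b2)--(p2); \draw[->] (a2)--(p3);
\draw[->] (-2,0.5)--(-1.3,0.5) node[right] {$s_1$};
\draw[->] (-2,0.5)--(-2,1.4) node[above] {$s_2$};
\end{tikzpicture}
\caption{The gadget of a clause $\ell_1\vee\ell_2\vee\ell_3$, projected along direction $3$. Round sources may choose direction $3$, and $\bp_\ell$ does so when $\ell$ is false. Each arrow is a ray, drawn up to its unique crossing. At least one of $\bb$, $\bb'$, $\ba'$ has to go right.}
\label{fig:clause}
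\end{figure}

\subsection{Wires in Logarithmic Dimension}

When $k$ is fixed, a polynomial reduction can only afford logarithmically many agents. We give each variable and each clause a binary label, and use the agents' signals as two registers which hold labels. A wire from a variable $u$ to a clause $c$ travels from $(u,u)$ to $(u,c)$ and then to $(c,c)$, one bit at a time, as in the standard bit-fixing routing on a hypercube. One register always names an end of the wire, which keeps the wires apart. Only two agents need a third signal. It gives each ray of a variable two points besides its source, so that one choice can feed two wires.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithms and Upper Bounds}\label{sec:positive}

Throughout this section $n=3$. We first prove the structural statement, and then derive the algorithm and a consequence for randomized rules.

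\subsection{Closed Lists}

\begin{definition}
A family of non-empty lists $A(\bs)\subseteq\{1,2,3\}$, for $\bs\in[k]^3$, is \emph{closed} if for all $i$ and all $\bs$ with $s_i<k$,
\begin{align}
i\in A(\bs)&\quad\Longrightarrow\quad i\in A(\bs+\be_i),\tag{C1}\label{eq:c1}\\
A(\bs)=\{i\}&\quad\Longrightarrow\quad A(\bs+\be_i)=\{i\}.\tag{C2}\label{eq:c2}
\end{align}
\end{definition}

\begin{proposition}\label{prop:closed}
For every closed family $A$, there is a map $w$ satisfying \eqref{eq:step} with $w(\bs)\in A(\bs)$ for all $\bs$. It can be computed in $O(k^3)$ steps.
\end{proposition}

For $p\in[k]^2$ and $z\in[k]$, write $A_z(p)=A(p_1,p_2,z)$. We say that $q$ is \emph{left} of $p$, and $p$ is \emph{right} of $q$, if $q_2=p_2$ and $q_1\leq p_1$. In that case $[q,p]$ is the set of points of the row from $q$ to $p$, ends included. We say that $p$ is \emph{above} $q$ if $p_1=q_1$ and $p_2\geq q_2$. All these relations allow $p=q$.

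\begin{algorithm}[h]
\caption{Sweep, given a closed family $A$.}\label{alg:sweep}
\begin{algorithmic}[1]
\State $F_{k+1}\gets\emptyset$
\For{$z=k$ down to $1$}
\State $P\gets F_{z+1}\cup\{p\mid 3\notin A_z(p)\}$ \Comment{points that agent $3$ cannot take}
\State $Q\gets\{p\in P\mid 1\notin A_z(p)\}$
\State $Y\gets$ the points above some point of $Q$
\State $X\gets$ the points right of some point of $P\setminus Y$
\State $F_z\gets X\cup Y$
\State set $w(\cdot,\cdot,z)$ to $1$ on $X$, to $2$ on $Y$, and to $3$ outside $F_z$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}
We run Algorithm~\ref{alg:sweep}. Each iteration takes $O(k^2)$ steps, by scanning the columns and then the rows. By construction,
\begin{equation}\label{eq:nested}
F_{z+1}\subseteq P\subseteq F_z.
\end{equation}
Call a set $F\subseteq[k]^2$ \emph{$z$-anchored} if for each $p\in F$ there is a point $q$ left of $p$ with $3\notin A_z(q)$ and $[q,p]\subseteq F$. We show by downward induction on $z$ that $F_z$ is $z$-anchored, and that on level $z$ the map $w$ is well defined and respects the lists. Fix $z$, and assume this for $z+1$ if $z<k$.

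\medskip\noindent\emph{Step 1: $P$ is $z$-anchored, and no $p\in P$ has $A_z(p)=\{3\}$.}
Let $p\in P$. If $3\notin A_z(p)$, both requirements hold with $q=p$. Otherwise $z<k$ and $p\in F_{z+1}$. By induction there is $q$ left of $p$ with $[q,p]\subseteq F_{z+1}\subseteq P$ and $3\notin A_{z+1}(q)$, and \eqref{eq:c1} gives $3\notin A_z(q)$. Moreover $A_{z+1}(p)$ contains the winner at $p$ on level $z+1$, who is agent $1$ or $2$. Hence $A_z(p)\neq\{3\}$ by \eqref{eq:c2}.

\medskip\noindent\emph{Step 2: for each $p\in Y$ there is $q$ left of $p$ with $A_z(q)=\{2\}$ and $[q,p]\subseteq Y$.}
The point $p$ is above some $p'\in Q$. By Step~1 there is $q'$ left of $p'$ with $3\notin A_z(q')$ and $[q',p']\subseteq P$. Since $1\notin A_z(p')$, \eqref{eq:c1} shows that agent $1$ is in no list of $[q',p']$. Therefore $[q',p']\subseteq Q$ and $A_z(q')=\{2\}$. Take $q=(q'_1,p_2)$. It is above $q'$, so $A_z(q)=\{2\}$ by \eqref{eq:c2}. Every point of $[q,p]$ is above a point of $[q',p']$, and so lies in $Y$.

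\medskip\noindent\emph{Step 3: $X\cap Y=\emptyset$.}
Suppose that $p\in Y$ is right of some $r\in P\setminus Y$, and let $q$ be given by Step~2. As $[q,p]\subseteq Y$ and $r\notin Y$, the point $r$ is left of $q$. Since $1\notin A_z(q)$, \eqref{eq:c1} gives $1\notin A_z(r)$. Thus $r\in Q\subseteq Y$, a contradiction.

\medskip\noindent\emph{Step 4: the lists are respected.}
The list of a point of $Q$ does not contain $1$, and is not $\{3\}$ by Step~1, so it contains $2$. By \eqref{eq:c1}, so do all the lists on $Y$. A point of $P\setminus Y$ is not in $Q$, so its list contains $1$. By \eqref{eq:c1}, so do all the lists on $X$. A point outside $F_z$ is outside $P$, so its list contains $3$.

\medskip\noindent\emph{Step 5: $F_z$ is $z$-anchored.}
For points of $Y$ this follows from Step~2. A point $p\in X$ is right of some $r\in P\setminus Y$, and $[r,p]\subseteq X$. Step~1 gives $q$ left of $r$ with $3\notin A_z(q)$ and $[q,r]\subseteq P\subseteq F_z$. Then $[q,p]\subseteq F_z$, which completes the induction.

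\medskip
It remains to check \eqref{eq:step}. It holds for agent $1$ because each $X$ is closed under moving right, and for agent $2$ because each $Y$ is closed under moving up. It holds for agent $3$ by \eqref{eq:nested}.
\end{proof}

\subsection{An Efficient Algorithm for Three Agents}

\thmalgo*

\begin{proof}
We first decide whether $R_D^*\leq\gamma$ for a given $\gamma\geq1$. Start from $A=A^\gamma$ and apply the following two rules, for all $i$ and all $\bs$ with $s_i<k$, until nothing changes:
\begin{itemize}
\item if $i\notin A(\bs+\be_i)$, remove $i$ from $A(\bs)$;
\item if $A(\bs)=\{i\}$, remove every agent other than $i$ from $A(\bs+\be_i)$.
\end{itemize}
There are at most $3k^3$ removals, and each of them can trigger only a constant number of rules. With a queue, the process takes $O(k^3)$ steps.

Let $w$ be a truthful rule with $R(w)\leq\gamma$. Initially $w(\bs)\in A(\bs)$ for all $\bs$, and by \eqref{eq:step} both rules preserve this property. Hence, if some list becomes empty, then $R_D^*>\gamma$. If no list becomes empty, the final family is closed, and Proposition~\ref{prop:closed} produces a truthful rule of ratio at most $\gamma$.

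The optimum $R_D^*$ is one of the at most $3k^3$ numbers $1/\rho_i(\bs)$. As in \cite[Lemma~3.1]{LMX26}, we sort these numbers and locate the optimum by binary search, which uses $O(\log k)$ tests.
\end{proof}

Many papers on non-decreasing values only consider rules satisfying \eqref{eq:step}, even across tied signals. The same proof computes the best rule in that smaller class on every three-agent instance. Theorem~\ref{thm:agents} concerns the class of all truthful rules, as does the definition of \Det in \cite{LMX26}.

\subsection{Supports of Randomized Rules}

For $n=2$ or $k=2$, the polytope of truthful rules is integral. For $n=k=3$ it has fractional vertices, even with strictly increasing values \cite[Section~4.2.1]{LMX26}. Such a vertex is not a lottery over truthful deterministic rules. Nevertheless, its support always contains one.

\begin{corollary}\label{cor:support}
On an own-increasing instance with three agents, for every truthful randomized rule $\bx$ there is a truthful deterministic rule $w$ with $x_{w(\bs)}(\bs)>0$ for all $\bs$. In particular, if a truthful randomized rule selects a $\gamma$-approximate winner with probability $1$ at every profile, then $R_D^*\leq\gamma$.
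\end{corollary}

\begin{proof}
Let $A(\bs)=\{i\mid x_i(\bs)>0\}$. Lemma~\ref{lem:truthful} gives $x_i(\bs)\leq x_i(\bs+\be_i)$, which implies \eqref{eq:c1}. It also implies \eqref{eq:c2}, because $A(\bs)=\{i\}$ is equivalent to $x_i(\bs)=1$. Now apply Proposition~\ref{prop:closed}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hardness and Lower Bounds}\label{sec:negative}

We reduce from 3-SAT with three distinct variables per clause, which is NP-hard \cite{GJ79}. Fix $\beta>1$ and an integer $L>\beta$. All values in this section are powers of $L$. Thus either $R_D^*=1$ or $R_D^*\geq L>\beta$, and it suffices to show that $R_D^*=1$ if and only if the formula is satisfiable. The exponents are non-negative integers of size $O(nk)$, so each value has $O(nk\log L)$ bits.

\subsection{From Ray Systems to Value Functions}

A ray system becomes an auction immediately if one agent is left out of it. This is the role of the fourth agent in \cite{LMX26}, and we record the argument in the form we need.

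\begin{lemma}\label{lem:spare}
Consider a ray system in $[k]^n$ in which every source has $s_n=1$ and no list contains $n$. With $|\bs|=\sum_js_j$, define
\[
v_i(\bs)=\begin{cases}L^{2|\bs|-1}&\text{if $\bs\in S$ and $i\notin\Lambda(\bs)$,}\\ L^{2|\bs|}&\text{otherwise.}\end{cases}
\]
This instance is strictly increasing, and $R_D^*=1$ if and only if the ray system has a solution.
\end{lemma}

\begin{proof}
Raising a signal by one raises each exponent by at least one. A rule has ratio $1$ exactly when $w(\bs)\in\Lambda(\bs)$ at all sources. If such a rule is truthful, it equals $w(\bs)$ on the whole ray $(\bs,w(\bs))$, so its restriction to $S$ is a solution.

Conversely, given a solution, give each point of a chosen ray to the direction of that ray, and give all other points to agent $n$. This is well defined since chosen rays do not cross. Condition \eqref{eq:step} clearly holds for $i<n$. It holds for agent $n$ because she wins every profile with $s_n\geq2$.
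\end{proof}

\subsection{NP-Hardness with Three Agents}

We build a ray system in dimension three, and then turn it into an auction in two ways, neither of which uses a spare agent.

\subsubsection{The Ray System}

Let $\phi$ have $\nu$ variables and $m$ clauses. Number the literals from $1$ to $2\nu$, so that $2i-1$ and $2i$ are the two literals of variable $i$. Let $\ell_{j,1}>\ell_{j,2}>\ell_{j,3}$ be the literals of clause $j$. Set
\[
T=2\nu+1,\qquad K=2m+2,\qquad h_j=\nu+3j-2,\qquad k=2\nu+3m+2.
\]
The sources in $[k]^3$ are the following, for $i\in[\nu]$ and $j\in[m]$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
&\text{source}&\text{list}\\\hline
\text{variable }i&\bp_{2i}=(K-1,\ 2i,\ i)&\{1,3\}\\
&\bp_{2i-1}=(K,\ 2i-1,\ i)&\{2,3\}\\\hline
\text{clause }j&\ba_j=(2j-1,\ T,\ h_j)&\{1,3\}\\
&\bb_j=(2j,\ \ell_{j,1},\ h_j)&\{1,2,3\}\\
&\bb'_j=(2j,\ \ell_{j,2},\ h_j+1)&\{1,2\}\\
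&\ba'_j=(2j-1,\ \ell_{j,3},\ h_j+2)&\{1,2\}
\end{array}
\]
The \emph{level} of a point is its third coordinate. We write $K_\ell\in\{K-1,K\}$ for the first coordinate of $\bp_\ell$.

\begin{lemma}\label{lem:crossings}
The pairs of crossing rays are exactly the following.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
&\text{rays}&\text{common point}\\\hline
\mathrm{(X1)}&(\bp_{2i},1)\text{ and }(\bp_{2i-1},2)&(K,\ 2i,\ i)\\\hline
\mathrm{(X2)}&(\ba_j,1)\text{ and }(\bb_j,2)&(2j,\ T,\ h_j)\\\hline
\mathrm{(X3)}&(\bb'_j,2)\text{ and }(\bb_j,3)&(2j,\ \ell_{j,1},\ h_j+1)\\
&(\ba'_j,2)\text{ and }(\ba_j,3)&(2j-1,\ T,\ h_j+2)\\\hline
\mathrm{(X4)}&(\bb_j,1)\text{ and }(\bp_{\ell_{j,1}},3)&(K_{\ell_{j,1}},\ \ell_{j,1},\ h_j)\\
&(\bb'_j,1)\text{ and }(\bp_{\ell_{j,2}},3)&(K_{\ell_{j,2}},\ \ell_{j,2},\ h_j+1)\\
&(\ba'_j,1)\text{ and }(\bp_{\ell_{j,3}},3)&(K_{\ell_{j,3}},\ \ell_{j,3},\ h_j+2)
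\end{array}
\]
\end{lemma}

\begin{proof}
Rays of directions $1$ and $2$ can only cross if their sources share a level. This gives (X1) and (X2).

Rays $(\bs,2)$ and $(\bs',3)$ meet if and only if $s'_1=s_1$, $s'_2\geq s_2$ and $s'_3\leq s_3$. Two distinct sources $\bp_{2i-1}$ and $\bp_{2i'-1}$ cannot satisfy both inequalities, and no source with first coordinate $K-1$ has $2$ in its list. The remaining pairs with equal first coordinates are $\{\bb_j,\bb'_j\}$ and $\{\ba_j,\ba'_j\}$, which give (X3).

Rays $(\bs,1)$ and $(\bs',3)$ meet if and only if $s'_2=s_2$, $s'_1\geq s_1$ and $s'_3\leq s_3$. For $\bs=\bp_{2i}$, no other source satisfies the first two conditions. Let $\bs$ belong to clause $j$. The sources of earlier clauses have a smaller first coordinate, those of later clauses have a larger level, and the other sources of clause $j$ have a different second coordinate. Hence $\bs'=\bp_\ell$ with $\ell=s_2$, which gives (X4).
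\end{proof}

\begin{lemma}\label{lem:sat3}
The ray system has a solution if and only if $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $d$ be a solution. By (X1), at most one literal $\ell$ of each variable has $d(\bp_\ell)\neq3$, so some assignment makes all such literals true. Suppose that none of $\bb_j,\bb'_j,\ba'_j$ chooses direction $1$. Then $d(\bb'_j)=d(\ba'_j)=2$. By (X3), this forces $d(\bb_j)=2$ and $d(\ba_j)=1$, which contradicts (X2). So one of the three chooses direction $1$, and by (X4) the corresponding literal of clause $j$ is true.

Conversely, take a satisfying assignment. Let $\bp_\ell$ choose direction $3$ if $\ell$ is false, and its other direction if $\ell$ is true. In each clause $j$, pick one true literal and set
\[
\bigl(d(\ba_j),d(\bb_j),d(\bb'_j),d(\ba'_j)\bigr)=
\begin{cases}
(1,1,2,2)&\text{if it is }\ell_{j,1},\\
(1,3,1,2)&\text{if it is }\ell_{j,2},\\
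(3,2,2,1)&\text{if it is }\ell_{j,3}.
\end{cases}
\]
No pair from Lemma~\ref{lem:crossings} is chosen.
\end{proof}

\subsubsection{Non-Decreasing Values}

Write $\bq\lhd\bs$ if $\bq$ and $\bs$ are distinct points of the same level with $q_1\leq s_1$ and $q_2\leq s_2$. We use three properties, which can be read from the table of sources.
\begin{itemize}
\item[(S1)] No two sources are comparable under $\lhd$.
\item[(S2)] Every list contains $1$ or $2$.
\item[(S3)] If two sources share a level, the one with the smaller first coordinate does not have $2$ in its list.
\end{itemize}
For $i\in\{1,2\}$, let $S_i$ be the set of sources whose list contains $i$. Define
\[
g_i(\bs)=\begin{cases}2&\text{if $\bq\lhd\bs$ for some $\bq\in S_i$,}\\1&\text{if $\bs\in S_i$,}\\0&\text{otherwise,}\end{cases}
\qquad
g_3(\bs)=\begin{cases}0&\text{if $\bs\in S$ and $3\notin\Lambda(\bs)$,}\\\max(g_1(\bs),g_2(\bs))&\text{otherwise.}\end{cases}
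\]
The first two cases for $g_i$ are disjoint by (S1). The values are
\[
v_i(\bs)=L^{3s_3+g_i(\bs)}\qquad\text{for }i\in\{1,2,3\}.
\]

\begin{lemma}\label{lem:weak}
This instance is non-decreasing, and $R_D^*=1$ if and only if the ray system has a solution.
\end{lemma}

\begin{proof}
Since $0\leq g_i\leq2$, each $v_i$ is strictly increasing in $s_3$. For all three agents, the definitions give
\begin{equation}\label{eq:jump}
g_i(\bs)\geq1\ \text{ and }\ \bs\lhd\bs'\quad\Longrightarrow\quad g_i(\bs')=2.
\end{equation}
Hence each $v_i$ is non-decreasing in $s_1$ and $s_2$. At a source $\bs$, (S1) and (S2) show that $g_i(\bs)=1$ for $i\in\Lambda(\bs)$ and $g_i(\bs)=0$ otherwise. So the agents of maximum value at a source are exactly those in its list.

Let $w$ be a truthful rule of ratio $1$, let $\bs$ be a source, and let $i=w(\bs)$. Then $i\in\Lambda(\bs)$. At every other point of the ray $(\bs,i)$, the value $v_i$ is strictly larger than at $\bs$. For $i\in\{1,2\}$ this is \eqref{eq:jump}, and for $i=3$ it is the strict monotonicity in $s_3$. By \eqref{eq:mono}, agent $i$ wins the whole ray. Thus the restriction of $w$ to $S$ is a solution.

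Conversely, let $d$ be a solution. We define $w$ in three cases. In each case we check that the winner has maximum value, and that \eqref{eq:mono} holds with the profile in the role of $\bs$.
\begin{itemize}
\item \emph{The point $\bs$ lies on a chosen ray.} Let $w(\bs)$ be the direction $i$ of that ray, which is well defined since chosen rays do not cross. If $\bs$ is a source, it lies on its own chosen ray, so $i=d(\bs)\in\Lambda(\bs)$. If it is not a source, then $g_i(\bs)=2$ when $i\in\{1,2\}$, and $g_i(\bs)=\max(g_1(\bs),g_2(\bs))$ when $i=3$. So $i$ has maximum value. As $v_i$ is non-decreasing, the points of the $i$-line with a larger value lie further along the same ray, and $i$ wins them.

\item \emph{The point $\bs$ lies on no chosen ray, and $g_i(\bs)=2$ for some $i\in\{1,2\}$.} Let $w(\bs)$ be such an $i$. She has maximum value at $\bs$, and no point of her line gives her a larger value.

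\item \emph{All other points.} Such a point $\bs$ is not a source, so $g_1(\bs)=g_2(\bs)=g_3(\bs)=0$ and all agents have maximum value. We claim that for some $i\in\{1,2\}$, the function $g_i$ vanishes on the entire $i$-line through $\bs$. If not, the level of $\bs$ contains a source $\bq\in S_1$ with $q_2\leq s_2$ and a source $\bq'\in S_2$ with $q'_1\leq s_1$. Since $g_1(\bs)=0$, we must have $q_1>s_1$. Then $q'_1<q_1$ and $2\in\Lambda(\bq')$, which contradicts (S3). Let $w(\bs)$ be the agent given by the claim. Her value is constant on her line, so \eqref{eq:mono} requires nothing.
\end{itemize}
Therefore $w$ is truthful and has ratio $1$.
\end{proof}

\subsubsection{Tie-Free Values}

Call the common points listed in Lemma~\ref{lem:crossings} \emph{targets}. The two tables show the following.
\begin{itemize}
\item[(T1)] No target is a source.
\item[(T2)] Every ray of the system with direction $1$ or $2$ contains a target.
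\item[(T3)] Every $1$-line and every $2$-line contains at most one source and at most one target.
\end{itemize}
A point is \emph{ordinary} if it is neither a source nor a target. Let $v_i(\bs)=L^{f_i(\bs)}$, where
\[
f_i(\bs)=\begin{cases}
k+2s_3&\text{if $\bs$ is a source and $i\in\Lambda(\bs)$,}\\
k+2s_3+1&\text{if $\bs$ is a target,}\\
4k+s_3&\text{if $\bs$ is ordinary and $i=3$,}\\
s_i&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:tiefree}
This instance is tie-free, and $R_D^*=1$ if and only if the ray system has a solution.
\end{lemma}

\begin{proof}
The four cases produce disjoint sets of exponents. On a $3$-line, each case is injective in $s_3$. On an $i$-line with $i\in\{1,2\}$, the first two cases occur at most once each by (T3), the third does not occur, and the last is injective in $s_i$. So the instance is tie-free. The agents of maximum value are those of $\Lambda(\bs)$ at a source, all agents at a target, and agent $3$ at an ordinary point.

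Let $w$ be truthful with ratio $1$. At a source $\bs$, the winner $i$ belongs to $\Lambda(\bs)$. Each target on the ray $(\bs,i)$ has level at least $s_3$, so it gives her a larger value, and she wins it. Since rays only cross at targets, the restriction of $w$ to $S$ is a solution.

Conversely, take a solution. Give each source or target that lies on a chosen ray to the direction of that ray. Give the remaining targets to agent $1$, and all ordinary points to agent $3$. This rule has ratio $1$, and we check \eqref{eq:mono}.

An agent $i\in\{1,2\}$ only wins targets and sources. A target maximizes $v_i$ on its $i$-line. If she wins a source, the only point of that line with a larger value is its unique target. By (T2) and (T3) this target lies on the chosen ray, so she wins it too.

If agent $3$ wins an ordinary point, all points of its $3$-line with a larger value are ordinary. If she wins a source or a target, it lies on a chosen ray of direction $3$. A point of that line with a larger value is then either ordinary, or a source or target of a larger level, which lies on the same ray. She wins all of these points.
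\end{proof}

\thmagents*

\begin{proof}
Both instances have $k=O(\nu+m)$ signals and can be written down in polynomial time. By Lemmas~\ref{lem:sat3}, \ref{lem:weak} and~\ref{lem:tiefree}, they have $R_D^*=1$ if $\phi$ is satisfiable, and $R_D^*\geq L>\beta$ otherwise.
\end{proof}

For any fixed $n\geq4$, we can append $n-3$ coordinates equal to $1$ to each source and apply Lemma~\ref{lem:spare}. This recovers the four-agent theorem of \cite{LMX26}, and justifies the whole row $n\geq4$ of Table~\ref{tab:results}.

\subsection{NP-Hardness with Three Signals}

Fix $k\geq3$. We start from a formula $\phi$ in which each clause has two or three literals on distinct variables, and each literal occurs at most twice. Satisfiability remains NP-hard for such formulas, by Tovey's transformation \cite{Tov84}: replace the $r\geq2$ occurrences of a variable by fresh variables $y_1,\dots,y_r$, and add the clauses $\neg y_t\vee y_{t+1}$, with indices modulo $r$.

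Let $\phi$ have $\nu$ variables and $m$ clauses, and let $D=\lceil\log_2(\nu+m)\rceil$. We identify the variables and the clauses with pairwise distinct labels in $\{0,1\}^D$.

\paragraph{Agents.} There are $n=4D+11$ agents:
\begin{itemize}
\item two \emph{sign} agents, named $+$ and $-$;
\item eight \emph{control} agents, named $o$, $\alpha_1$, $\alpha_2$, $\alpha_3$, and $\tau_{\sigma,a}$ for $\sigma\in\{+,-\}$ and $a\in\{1,2\}$;
\item $4D$ \emph{register} agents $(r,h,\xi)$, for a register $r\in\{1,2\}$, a position $h\in[D]$ and a bit $\xi\in\{0,1\}$;
\item a spare agent, numbered $n$.
\end{itemize}
In the base profile $\bs^0$, the sign agents have signal $k-2$, the spare agent has signal $1$, and all other agents have signal $k-1$. For $y,y'\in\{0,1\}^D$ and a set $C$ of control agents, let
\[
\pt{y,y',C}=\bs^0+\sum_{h\in[D]}\bigl(\be_{(1,h,y_h)}+\be_{(2,h,y'_h)}\bigr)+\sum_{i\in C}\be_i.
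\]
We say that the first register holds $y$ and the second holds $y'$. The \emph{control set} of any profile is the set of control agents whose signal is $k$.

\paragraph{Variables and clauses.}
A variable $u$ has the source $\pt{u,u,\{o\}}$ with list $\{+,-\}$, where $+$ stands for true and $-$ for false. A clause $c$ with $|c|$ literals has the source $\pt{c,c,\{o\}}$ with list $\{\alpha_1,\dots,\alpha_{|c|}\}$.

\paragraph{Wires.}
Consider the $j$-th literal of a clause $c$, and let $u$ be its variable. Let $\sigma$ be the sign of $u$ which makes this literal \emph{false}, and suppose that this is the $a$-th occurrence of the literal in $\phi$, where $a\in\{1,2\}$. Write $\tau=\tau_{\sigma,a}$ and $\alpha=\alpha_j$. Each of the pairs $(u,\tau)$, $(c,\alpha)$ and $(u,c)$ determines the occurrence. Its \emph{wire} has the following \emph{junctions} $\br_0,\dots,\br_M$, in this order:
\begin{align*}
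&\br_0=\pt{u,u,\{o\}}+a\be_\sigma,\qquad\br_1=\pt{u,u,\{\tau\}}+a\be_\sigma,\\
&\br_2=\pt{u,u,\{o,\tau\}},\ \dots,\ \pt{u,c,\{o,\tau\}},\\
&\pt{u,c,\{o,\alpha\}},\ \dots,\ \pt{c,c,\{o,\alpha\}}=\br_M.
\end{align*}
In the second line, the second register changes from $u$ to $c$, by flipping the bits where they differ one at a time. In the third line, the first register does the same.

From $\br_{t-1}$ to $\br_t$, exactly one coordinate decreases and exactly one increases. For each $t\in[M]$, we put a source $\bq_t$ at the coordinatewise minimum of $\br_{t-1}$ and $\br_t$, whose list consists of these two coordinates. One of its rays contains $\br_{t-1}$, and we call it \emph{backward}. The other contains $\br_t$, and we call it \emph{forward}. For instance, $\bq_1=\pt{u,u,\emptyset}+a\be_\sigma$ has list $\{o,\tau\}$, and $\bq_2=\pt{u,u,\{\tau\}}$ has list $\{\sigma,o\}$. Finally, write $\bq_0$ for the source of $u$ and $\bq_{M+1}$ for the source of $c$. For this wire, the forward ray of $\bq_0$ is $(\bq_0,\sigma)$, which contains $\br_0$, and the backward ray of $\bq_{M+1}$ is $(\bq_{M+1},\alpha)$, which contains $\br_M$.

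\begin{lemma}\label{lem:wires}
The variable sources, the clause sources and the sources $\bq_1,\dots,\bq_M$ of all wires are pairwise distinct. Two rays cross if and only if they are the forward ray of $\bq_t$ and the backward ray of $\bq_{t+1}$, for some wire and some $0\leq t\leq M$.
\end{lemma}

\begin{proof}
The rays in a sign direction are the rays of the variables and the backward rays of the sources $\bq_2$. They have three points. Every other ray has two points: its source and one junction. We sort all points of all rays by their control set.
\begin{itemize}
\item \emph{Control set $\emptyset$.} These are the sources $\bq_1$. The registers give $u$, and the sign coordinates give $\sigma$ and $a$, so the point determines its wire.

\item \emph{Control set $\{\tau\}$.} These are the three points of the backward ray of a source $\bq_2$, namely $\bq_2$, the junction $\br_1$, and one unused point. The pair $(u,\tau)$ determines the wire.

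\item \emph{Control set $\{o,\tau\}$.} These are the junctions of the second line and the sources between them. The first register holds $u$, so the wire is determined. Within the wire, the junctions hold distinct labels in the second register. At each source, there is exactly one position $h$ for which both $(2,h,0)$ and $(2,h,1)$ have signal $k-1$. This is the position being flipped, and it differs from source to source. So all these points are distinct.

\item \emph{Control set $\{o,\alpha\}$.} These are the junctions of the third line and the sources between them. The second register holds $c$, so the wire is determined, and the points are distinct for the same reason.

\item \emph{Control set $\{o\}$.} If the registers hold $(u,u)$, the point is the source of the variable $u$, or one of the four points $\pt{u,u,\{o\}}+a\be_\sigma$. Each of the latter is the junction $\br_0$ of at most one wire. If they hold $(c,c)$, the point is the source of the clause $c$. If they hold $(u,c)$, it is the source between the second and third lines of the only wire from $u$ to $c$.
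\end{itemize}
Thus all sources, junctions and unused points are distinct. It follows that a source lies only on its own rays, that an unused point lies on one ray, and that a junction $\br_t$ lies exactly on the forward ray of $\bq_t$ and the backward ray of $\bq_{t+1}$. These two rays have different directions, since otherwise one of them would contain the source of the other.
\end{proof}

\thmsignals*

\begin{proof}
We show that the ray system has a solution if and only if $\phi$ is satisfiable.

Given a solution, read an assignment from the signs chosen by the variables. Consider the wire of a false literal. Its source $\bq_0$ chooses the forward ray. By Lemma~\ref{lem:wires}, $\bq_1$ cannot choose its backward ray, so it chooses its forward ray. By induction the same holds for $\bq_2,\dots,\bq_M$, and so the clause cannot choose the direction of this literal. Every clause chooses some direction, so every clause has a true literal.

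Given a satisfying assignment, let each variable choose its sign, and let each clause choose the direction of one of its true literals. On the wire of a false literal, let $\bq_1,\dots,\bq_M$ all choose their forward rays. Then no backward ray of this wire is chosen. On the wire of a true literal, let them all choose their backward rays. Then no forward ray of this wire is chosen. By Lemma~\ref{lem:wires}, this is a solution.

The spare agent has signal $1$ at every source and belongs to no list. Lemma~\ref{lem:spare} therefore gives a strictly increasing instance with $R_D^*=1$ if $\phi$ is satisfiable, and $R_D^*\geq L>\beta$ otherwise. Its number of profiles is
\[
k^n=k^{11}\,(2^D)^{4\log_2k}\leq k^{11}\,\bigl(2(\nu+m)\bigr)^{4\log_2k}.
\]
As $k$ is fixed, the full table of values can be written in time polynomial in the size of $\phi$.
\end{proof}

A strictly increasing instance belongs to all five domains of Table~\ref{tab:results}. With the algorithms of \cite[Theorems~1 and~2]{LMX26} for $n=2$ and $k=2$, this completes the classification stated in the introduction.

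%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
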